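# Large deviations for all additive functionals of a symmetric Markov process: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large deviation principles for additive functionals of symmetric Markov processes are usually proved for Green-tight Kato measures, often by showing that the spectral function is differentiable. We determine when no size hypothesis on the functional is needed. For a conservative irreducible process with transition densities, every time-symmetric additive functional satisfies a large deviation principle if and only if each space $L^\beta$, $\beta>0$, contains a nonzero $1$-excessive function. On graphs of bounded degree and on manifolds with Ricci curvature bounded below, this means subexponential volume growth; otherwise the principle fails even for a bounded potential. We also prove the principle for every irreducible symmetric Lévy process and every signed smooth measure.

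## 1. Introduction

### 1.1 The problem

Let $X$ be the $m$-symmetric Hunt process of a regular Dirichlet form $(\mathcal E,\mathcal F)$ on a locally compact separable metric space $E$. Throughout, $X$ is conservative and irreducible, with semigroup $P_t$ and resolvent $G_\lambda$. We sometimes assume

**(AC)** $P_t(x,\cdot)\ll m$ for all $t>0$ and $x\in E$.

Additive functionals (AFs) are real valued, càdlàg, and defined outside an exceptional set, as in [FOT, §5.1]. "Q.e." means outside a set of zero capacity. We call an AF $A$ **even** if, for every $t$, the triples $(X_0,X_t,A_t)$ and $(X_t,X_0,A_t)$ have the same law under $\mathbb P_m$. By time reversal (see [Fi]), this includes
$$A_t=A^\mu_t+\sum_{s\le t}F(X_{s-},X_s).\tag{1.1}$$
Here $\mu$ is any signed smooth measure, and $F$ is any symmetric function, zero on the diagonal, for which the sum converges absolutely. The zero-energy parts of Fukushima decompositions are also even.

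For an even AF define
$$P^\theta_tg(x)=\mathbb E_x[e^{\theta A_t}g(X_t)],\qquad C(\theta)=\log\|P_1^\theta\|_{2\to2}\in(-\infty,\infty],\qquad I(a)=\sup_{\theta\in\mathbb R}\{\theta a-C(\theta)\}.$$
For $A=A^\mu$ with $\mu\ge0$, the Feynman–Kac formula and monotone approximation show that $C$ is the usual *spectral function*
$$C(\theta)=\sup\Big\{\theta\int g^2d\mu-\mathcal E(g,g):\ g\in\mathcal F,\ \|g\|_2=1\Big\}.$$
We say that $A$ satisfies the large deviation principle (LDP) under $\mathbb P_x$ with rate $I$ if, for all open $O$ and closed $\Sigma$ in $\mathbb R$,
$$\liminf_{t\to\infty}\tfrac1t\log\mathbb P_x(A_t/t\in O)\ge-\inf_OI,\qquad \limsup_{t\to\infty}\tfrac1t\log\mathbb P_x(A_t/t\in\Sigma)\le-\inf_\Sigma I .$$

### 1.2 Previous results

For finite $m$, large deviations of time averages of symmetric processes are well understood; see Deuschel–Stroock [DS] and Wu [Wu].

For infinite $m$, one line of work takes a Green-tight Kato measure, proves that $C$ is differentiable, and applies the Gärtner–Ellis theorem. This was done by Takeda [Ta] for low-dimensional Brownian motion, by Takeda and Tsuchida [TT] for $\alpha$-stable processes with $d\le2\alpha$, and by Tsuchida [Ts] for geometric $\alpha$-stable processes with $\alpha<d\le2\alpha$. Chen and Tsuchida [CT] treat general symmetric processes and pairs of continuous and purely discontinuous AFs, again under Green-tight Kato-type hypotheses.

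For potentials that do not decay, the relevant results concern $L^p$-independence of spectral bounds. Simon [Si] proved it for Brownian motion, and Sturm [Stu] for elliptic operators on manifolds of uniformly subexponential growth. Recently Kwaśnicki, Mariano, Panzo and Wang [KMPW] proved it for symmetric Lévy processes with eventually square-integrable densities, killed by a nonnegative locally bounded potential or on leaving an open set.

These results give sufficient conditions. We know of no earlier characterization of the processes for which the LDP always holds.

### 1.3 New results

Consider the condition

**(S)** For every $\beta>0$ there is a $1$-excessive function $u$ with $0<\int u^\beta\,dm<\infty$.

**Theorem 1.**

(a) *If (S) holds, every even AF satisfies the LDP with rate $I$ under $\mathbb P_x$ for q.e. $x$.*

(b) *Assume (AC), and suppose (S) fails. Then there is an AF of the form (1.1), with $\mu\ge0$ and $F\ge0$, such that for $m$-a.e. $x$ the LDP under $\mathbb P_x$ fails for every rate function. If $X$ is a diffusion, this is a positive continuous AF.*

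Part (a) assumes no integrability, no Kato condition, no decay and no regularity of $C$.

**Theorem 2.** *Let $X$ be either Brownian motion on a complete connected Riemannian manifold with Ricci curvature bounded below, or the random walk with unit jump rates on a connected graph of bounded degree. Fix a point $o$. The following are equivalent.*

1. *$r^{-1}\log m(B(o,r))\to0$ as $r\to\infty$.*
2. *Every even AF satisfies the LDP with rate $I$ for q.e. starting point.*
3. *For every bounded Borel $V\ge0$, the AF $\int_0^tV(X_s)ds$ satisfies an LDP, with some rate function, for a.e. starting point.*

*On manifolds, 1 implies 2 without the curvature assumption.*

Thus a finitely generated group has subexponential growth exactly when all bounded observables of its simple random walk satisfy an LDP. Amenability is not enough, as the lamplighter group shows. The proof also gives a converse, with potentials, to results of Sturm's type: if 1 fails, some bounded potential has different $L^2$ and $L^\infty$ spectral bounds.

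Heavy-tailed Lévy processes can violate (S). For them, the only obstruction comes from functionals that put unbounded weight on long jumps.

**Theorem 3.** *Let $X$ be any irreducible symmetric Lévy process on $\mathbb R^d$.*

(a) *Let $A$ be an even AF, and suppose there are constants $b,r_0$ such that $|\Delta A_t|\le b$ whenever $|\Delta X_t|>r_0$. Then $A$ satisfies the LDP with rate $I$ for q.e. starting point. In particular this holds for $A^\mu$, for every signed smooth measure $\mu$.*

(b) *If (AC) holds and $|\mu|$ is in the Kato class, then the LDP for $A^\mu$ holds for every starting point. Moreover, for all $x$ and $\theta$,*
$$\lim_{t\to\infty}\tfrac1t\log\mathbb E_xe^{\theta A^\mu_t}=\lim_{t\to\infty}\tfrac1t\log\|P_t^\theta\|_{\infty\to\infty}=C(\theta).$$

For geometric stable processes, this removes both the restriction $\alpha<d\le2\alpha$ and Green-tightness from the LDP of [Ts]. The jump hypothesis in (a) cannot be dropped. Indeed, for stable and geometric stable processes with $\alpha<2$, a single jump shows that nonzero $1$-excessive functions are at least $c|x|^{-d-\alpha}$ at infinity, so Theorem 1(b) applies.

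Our theorems do not contain [CT], which covers Green-tight functionals of processes that need not be Lévy or satisfy (S).

The main work is Theorem 1(b). Its starting point is the supersolution construction of Hardy weights from two positive solutions [DFP]. We build a version for general symmetric processes whose Feynman–Kac mass grows exponentially faster than its $L^2$ norm. We then switch this functional on and off along a sequence of scales.

### 1.4 Conventions and quoted facts

We use Borel versions of functions and AFs, and discard properly exceptional sets without comment. The letter $c$ denotes a positive constant that may change. Besides standard potential theory [FOT] and stochastic calculus, we use three facts.

**(F1)** If $f\ge0$ is not a.e. zero, irreducibility gives $P_tf>0$ a.e. for $t>0$. If $m(N)=0$, then $P_t1_N=0$ q.e. Under (AC) both conclusions hold everywhere.

**(F2)** (Stein [Ste].) There is an absolute constant $c_0$ such that $\|\sup_nT^ng\|_2\le c_0\|g\|_2$ for every self-adjoint positivity-preserving contraction $T$ on an $L^2$ space and every $g\ge0$.

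**(F3)** (Existence of small sets [MT, Theorem 5.2.1], applied to $P_1$.) Under (AC) there are a compact set $B$ with $m(B)>0$, an integer $n_0$ and $\delta>0$ such that $P_{n_0}(x,\cdot)\ge\delta\,m(\cdot\cap B)$ for all $x\in B$.

## 2. From $L^2$ bounds to pointwise bounds

**Lemma 4.** *Let $A$ be even, let $\theta,\lambda\in\mathbb R$, and put $R=\int_0^\infty e^{-\lambda t}P_t^\theta\,dt$.*

(i) *If $\phi\ge0$ and $R\phi<\infty$ a.e., then $R\phi<\infty$ q.e.*

(ii) *If $\lambda>C(\theta)$, then $\|R\|_{2\to2}\le(\lambda-C(\theta))^{-1}$.*

(iii) *Let $\lambda>C(\theta)$, let $0\le g\in L^2$, and suppose $g(X_t)$ is right continuous. Then $g^*=\sup_{t\ge0}e^{-\lambda t}P_t^\theta g$ satisfies $\|g^*\|_2\le c_0\|g\|_2$, and*
$$\sup_{t\ge1}e^{-\lambda t}P_t^\theta g\le Rg^*<\infty\quad\text{q.e.}$$

*Proof.* (i) Let $\sigma$ be the hitting time of a compact subset of $\{R\phi=\infty\}$. The strong Markov property gives
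$$\mathbb E_x[e^{\theta A_\sigma-\lambda\sigma}R\phi(X_\sigma);\sigma<\infty]\le R\phi(x).$$
So the compact set is not hit from a.e. $x$, and hence has zero capacity. Capacitability gives (i).

(ii) Evenness gives $\|P^\theta_{t/2}g\|_2^2=\langle g,P^\theta_tg\rangle$ for $g\ge0$. Hence $\|P_t^\theta\|_{2\to2}\le e^{tC(\theta)}$ for dyadic $t$. If $g\ge0$ and $g(X_t)$ is right continuous, Fatou's lemma gives
$$P_t^\theta g\le\liminf_{s\downarrow t,\ s\text{ dyadic}}P_s^\theta g.\tag{2.1}$$
So $\|P_t^\theta g\|_2\le e^{tC(\theta)}\|g\|_2$ for all $t$ and all continuous $g\ge0$. This extends to lower semicontinuous $g$ by monotone convergence, and to Borel $g$ by outer regularity. Integrate in $t$.

(iii) By (2.1), the supremum defining $g^*$ may be taken over dyadic $t$. Apply (F2) to $e^{-\lambda2^{-j}}P^\theta_{2^{-j}}$ and let $j\to\infty$ to bound $\|g^*\|_2$. For $s\le1\le t$ we have $e^{-\lambda t}P_t^\theta g\le e^{-\lambda s}P_s^\theta g^*$. Integrate over $s\in[0,1]$ and use (i) and (ii). ∎

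## 3. The lower bound always holds

We use the Donsker–Varadhan change of measure (compare [FT]), applied to the time-one skeleton. Convex duality replaces differentiability of $C$.

**Proposition 5.** *For every even AF, the lower bound of the LDP with rate $I$ holds for q.e. $x$. Under (AC) it holds for every $x$ outside the exceptional set of $A$. The function $C$ is convex and lower semicontinuous.*

*Proof.* Let $K$ be the law of $(X_0,X_1,A_1)$ under $\mathbb P_m$. For a probability density $q(x,y,a)=q(y,x,a)$ with respect to $K$, put
$$\bar q(x)=\mathbb E_x\,q(x,X_1,A_1),\qquad H(q)=\int q\log\frac{q}{\bar q(x)}\,dK,\qquad a(q)=\int a\,q\,dK .$$
Let $\mathcal Q$ consist of those $q$ with $H(q)<\infty$ and $\int|a|q\,dK<\infty$. As a relative entropy, $H$ is nonnegative and convex. Hence $J(a)=\inf\{H(q):q\in\mathcal Q,\ a(q)=a\}$ is nonnegative and convex.

*Step 1: strictly positive $q\in\mathcal Q$.* Define a law $\mathbb Q_x$ for the skeleton by the densities
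$$D_n=\prod_{i=1}^n\frac{q(X_{i-1},X_i,A_i-A_{i-1})}{\bar q(X_{i-1})}$$
with respect to $\mathbb P_x$. Under this law $(X_n)$ is reversible for the probability measure $\bar q\,m$, which is equivalent to $m$. Its kernel is equivalent to $P_1$, so it is ergodic by (F1). The chain of triples $(X_{i-1},X_i,A_i-A_{i-1})$ is then ergodic too. By Birkhoff's theorem, for a.e. $x$,
$$A_n/n\to a(q),\qquad n^{-1}\log D_n\to H(q)\qquad\mathbb Q_x\text{-a.s.}$$

The sets $E_M=\{y:\mathbb P_y(\sup_{s\le1}|A_s|\le M)\ge\frac12\}$ increase to a set of full measure. By (F2) on $L^2(\bar q\,m)$, for a.e. $x$ there is $M$ with $\sup_n\mathbb Q_x(X_n\notin E_M)\le\frac12$. For large $n$, the event
$$\{|A_n-na(q)|\le\varepsilon n,\quad D_n\le e^{n(H(q)+\varepsilon)},\quad X_n\in E_M\}$$
therefore has $\mathbb Q_x$-probability at least $\frac14$. For $t\in[n,n+1]$, the Markov property gives
$$\mathbb P_x(|A_t-na(q)|\le\varepsilon n+M)\ge\tfrac18e^{-n(H(q)+\varepsilon)}.$$

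*Step 2: general $q$.* Take an integrable $\eta$ with $0<\eta\le1$, and normalize $q_0=c\,\eta(x)\eta(y)e^{-|a|}$. By Jensen's inequality,
$$H(q_0)\le\int\bar q_0\log(c\eta/\bar q_0)\,dm\le\log\int c\eta\,dm,$$
so $q_0\in\mathcal Q$. Apply Step 1 to $(1-\varepsilon)q+\varepsilon q_0$, use convexity, and let $\varepsilon\to0$ along a sequence. Using a countable base of $\mathbb R$, we obtain the lower bound with rate $J$, for all open sets, outside one $m$-null set $N$.

*Step 3: comparison with $I$.* Let $g\ge0$ be a simple function with $\|g\|_2=1$. Put
$$q=Z^{-1}g(x)g(y)e^{\theta a}1_{\{|a|\le M\}},$$
where $Z$ is the normalizing constant, positive for large $M$. By symmetry and Jensen's inequality,
$$H(q)=\theta a(q)-\log Z+\int\bar q\log(g^2/\bar q)\,dm\le\theta a(q)-\log Z .$$
The kernel $P_1^\theta$ is symmetric and nonnegative, so $C(\theta)=\sup_{g,M}\log Z$. This shows that $C$ is convex and lower semicontinuous, and that the Legendre transform $J^*$ satisfies $J^*\ge C$. Hence $J^{**}\le I$. Since $J^{**}$ is the lower semicontinuous envelope of $J$, we get $\inf_OJ\le\inf_OI$ for every open $O$.

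*Step 4: starting points.* By (F1), $\mathbb P_x(X_1\in N)=0$ for q.e. $x$, and for all $x$ under (AC). Choose $M$ with $\mathbb P_x(|A_1|\le M)>0$. If $O'$ is open with compact closure in $O$, then for large $t$
$$\mathbb P_x\big(\tfrac{A_{t+1}}{t+1}\in O\big)\ge\mathbb E_x\big[\mathbb P_{X_1}(A_t/t\in O');\,|A_1|\le M\big].$$
Multiply by $e^{\ell t}$ with $\ell>\inf_{O'}I$, and apply Fatou's lemma. ∎

## 4. The upper bound and Theorem 1(a)

**Lemma 6.** *Fix $x$. Suppose that for all rational $\theta,\lambda$ with $\lambda>C(\theta)$, and all $M\in\mathbb N$, there are events $\Omega_t$ such that, as $t\to\infty$,*
$$\mathbb P_x(\Omega_t^c)=O(e^{-Mt}),\qquad\mathbb E_x[e^{\theta A_t};\Omega_t]=O(e^{\lambda t}).\tag{4.1}$$
*Then the upper bound of the LDP holds under $\mathbb P_x$ with rate $I$.*

*Proof.* Always $C(0)\le0$, and (4.1) with $\theta=0$ gives $C(0)\ge0$. By convex duality, $\inf I=0$. The supremum defining $I$ may be restricted to rational $\theta$, because $C$ is convex, lower semicontinuous and finite at $0$.

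Let $\Sigma$ be closed and let $0<\ell<\inf_\Sigma I$. Choose $a_0$ with $I(a_0)<\ell$. If $\Sigma\cap[a_0,\infty)$ is nonempty, let $a$ be its minimum. Choose rational $\theta$ and $\lambda>C(\theta)$ with $\theta a-\lambda>\ell$. Since $\theta a_0-\lambda<\ell$, we have $\theta>0$. Taking $M\ge\ell$,
$$\mathbb P_x(A_t\ge at)\le e^{-\theta at}\mathbb E_x[e^{\theta A_t};\Omega_t]+\mathbb P_x(\Omega_t^c)=O(e^{-\ell t}).$$
The set $\Sigma\cap(-\infty,a_0]$ is treated in the same way. ∎

**Proof of Theorem 1(a).** Fix $\theta,\lambda,M$ as in Lemma 6 and put $L=2M+4$. Choose $\beta\in(0,\frac12]$ with $\lambda-\beta L/2>C(\theta)$, and take $u$ from (S). Replacing $u$ by $u\wedge1$, assume $u\le1$. By (F1), $u>0$ a.e.

Put $w=u^{-1/2}$. Since $G_2u\le u$,
$$\int u\,G_2w\,dm=\int w\,G_2u\,dm\le\int u^{1/2}dm<\infty .$$
So $G_2w<\infty$ q.e., by Lemma 4(i). Jensen's inequality gives $P_sw\ge(P_su)^{-1/2}\ge e^{-s/2}w$. Hence $w\le\frac52G_2w$ and $P_tw\le\frac52e^{2t}G_2w$.

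For $\Omega_t=\{u(X_t)>e^{-Lt}\}$ we obtain
$$\mathbb P_x(\Omega_t^c)\le\tfrac52G_2w(x)\,e^{-Mt},\qquad\mathbb E_x[e^{\theta A_t};\Omega_t]\le e^{\beta Lt/2}P_t^\theta(u^{\beta/2})(x).$$
The function $u^{\beta/2}$ lies in $L^2$ and is right continuous along paths. Lemma 4(iii), with $\lambda-\beta L/2$ in place of $\lambda$, gives (4.1) for q.e. $x$. There are only countably many triples $(\theta,\lambda,M)$, so Lemma 6 and Proposition 5 finish the proof. ∎

## 5. Lévy processes: proof of Theorem 3

As in [KMPW], we separate the long jumps and use that translations preserve the $L^2$ norm. Lemma 4 takes the place of ultracontractivity and of one-sided bounds on the potential.

**(a)** Fix $\lambda>C(\theta)$ and let $R$ be as in Lemma 4. Let $\nu_r$ be the restriction of the Lévy measure to $\{|z|>r\}$. Choose $r\ge r_0$ so large that
$$e^{|\theta|b}\,\nu_r(\mathbb R^d)\,\|R\|_{2\to2}\le\tfrac12 .$$
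Let $N_t$ count the jumps longer than $r$ up to time $t$, and let $Y_t$ be $X_t$ minus the sum of those jumps. Put $g_w(y)=(1+|y-w|)^{-d}$ and
$$U_n(t,x,w)=e^{-\lambda t}\,\mathbb E_x[e^{\theta A_t}g_w(Y_t);N_t=n].$$
Then $U_0\le e^{-\lambda t}P_t^\theta g_w$. The strong Markov property at the first long jump and the compensation formula give
$$U_{n+1}(t,x,w)\le e^{|\theta|b}\int_0^t ds\int\nu_r(dz)\,e^{-\lambda s}P_s^\theta\big[U_n(t-s,\cdot+z,w+z)\big](x).$$
Define
$$\Phi_0(\cdot,w)=g_w^*,\qquad\Phi_{n+1}(\cdot,w)=e^{|\theta|b}\,R\!\int\Phi_n(\cdot+z,w+z)\,\nu_r(dz).$$
By induction, $U_n(t,\cdot,w)\le\Phi_n(\cdot,w)$ for all $t$, and $\|\Phi_n(\cdot,w)\|_2\le2^{-n}c_0\|g_0\|_2$. With $\Phi=\sum_n\Phi_n$, this gives
$$\mathbb E_x[e^{\theta A_t}g_w(Y_t)]\le e^{\lambda t}\Phi(x,w),\qquad\sup_w\|\Phi(\cdot,w)\|_2<\infty.\tag{5.1}$$
The sum $\sum_{n\ge1}\Phi_n(\cdot,0)$ has the form $R\phi$ with $\phi\in L^2$, so it is finite q.e. Lemma 4(iii) handles $U_0$. Hence $\mathbb E_x[e^{\theta A_t}g_0(Y_t)]=O(e^{\lambda t})$ for q.e. $x$.

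Let $\Omega_t=\{|Y_t-Y_0|\le t^2\}$. The Lévy process $Y$ has bounded jumps, and hence exponential moments, so $\mathbb P_x(\Omega_t^c)\le ce^{ct-t^2}$. Also $\mathbb E_x[e^{\theta A_t};\Omega_t]=O(t^{2d}e^{\lambda t})$ for q.e. $x$. As $\lambda>C(\theta)$ was arbitrary, (4.1) holds q.e. Apply Lemma 6 and Proposition 5.

**(b)** Now $A=A^\mu$ is defined for every starting point. Khasminskii's lemma gives $\sup_x\mathbb E_xe^{2\theta A_t}\le ce^{ct}$, and in particular $C(\theta)<\infty$. Fix $\lambda>C(\theta)$. Use (5.1) on $\Omega_n$ and the Cauchy–Schwarz inequality on $\Omega_n^c$. For every $\rho>0$ this yields
$$\sup_w\|P_n^\theta1\|_{L^2(B(w,\rho))}\le c_\rho\,n^{2d}e^{\lambda n}.$$

Let $p_1$ be the density of $X_1-X_0$. Given $\varepsilon>0$, choose $\rho$ with $\int(p_1-\rho1_{B(0,\rho)})^+dz\le\varepsilon^2$. Put $a_n=\sup_xP_n^\theta1(x)$ and $k^2=\sup_x\mathbb E_xe^{2\theta A_1}$. Then
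$$a_{n+1}\le k\sup_x\Big(\int p_1(z)\,P_n^\theta1(x+z)^2\,dz\Big)^{1/2}\le k\varepsilon\,a_n+k\sqrt\rho\,c_\rho\,n^{2d}e^{\lambda n}.$$
Choosing $k\varepsilon<e^\lambda$ gives $a_n=O(n^{2d}e^{\lambda n})$. Therefore $\limsup_t t^{-1}\log\sup_x\mathbb E_xe^{\theta A_t}\le C(\theta)$.

So (4.1) holds for every $x$, with $\Omega_t$ the whole sample space, and the LDP follows. Its lower bound gives $\liminf_t t^{-1}\log\mathbb E_xe^{\theta A_t}\ge\sup_a\{\theta a-I(a)\}=C(\theta)$. ∎

## 6. The converse: proof of Theorem 1(b)

Assume (AC). Take $B$ from (F3) and put $u_0=G_11_B$. Then $0<u_0\le1$ and $\int u_0\,dm=m(B)<\infty$.

Let $w$ be $1$-excessive and not a.e. zero. By (F1) and (F3), $w\ge e^{-n_0}P_{n_0}w\ge c$ on $B$. Optional stopping at the hitting time $\sigma_B$ then gives
$$w\ge c\,\mathbb E_\cdot e^{-\sigma_B}\ge c\,u_0\quad\text{on }E.\tag{6.1}$$
Thus **(S) holds if and only if $u_0\in L^\beta$ for every $\beta>0$.**

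Now suppose (S) fails, so that
$$\beta_0:=\inf\Big\{\beta>0:\int u_0^\beta\,dm<\infty\Big\}\in(0,1].$$

### Step 1. A decaying and a growing potential

Put
$$b=\min(1,\tfrac32\beta_0),\qquad\kappa=\beta_0/10,\qquad g=2u_0^{b-1},\qquad v=G_1g .$$
Then $\int_Bv\,dm=2\int u_0^b\,dm<\infty$. Since $v\ge e^{-1}P_1v$, (F1) shows that $v<\infty$ a.e., and hence q.e. Jensen's inequality gives $P_tu_0^{b-1}\ge e^{-(1-b)t}u_0^{b-1}$, so
$$v\ge u_0^{b-1}\ge1,\qquad g/v\le2 .$$

Choose a compact $D\subset B$ of positive measure on which $v$ is bounded. Put $f=1_D$ and $u=G_1f$. By (6.1) and its proof, $cu_0\le u\le u_0$, and $u$ is bounded below on $D$. Define
$$\psi=\tfrac12\log(v/u)\ge0,\qquad k_0=\sup_D\psi<\infty,\qquad h_\gamma=u^{(1+\gamma)/2}v^{(1-\gamma)/2}.$$
We have $h_\kappa u^\kappa\ge c\,u_0^{b/2+2\kappa}$ and $b/2+2\kappa<\beta_0$. Therefore
$$\int h_\kappa u^\kappa\,dm=\infty.\tag{6.2}$$

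### Step 2. The basic functional

**Lemma 7.** *There are $p\in(1,(1-\kappa^2)^{-1}]$ and an AF $A$ of the form (1.1), with $\mu\ge0$ and $F\ge0$, such that the following hold for q.e. starting point.*

(i) *$h_\kappa(X_t)\exp\big(A_t-t+\frac{1+\kappa}2\int_0^t\frac fu(X_s)ds\big)$ is a local martingale.*

(ii) *$S_t=h_0(X_t)e^{pA_t-t}$ is a supermartingale.*

*Proof.* Define even functions on $\mathbb R$ by
$$\varphi(z)=\frac{\kappa\sinh z}{\sinh\kappa z}\quad(\varphi(0)=1),\qquad\omega(z)=\cosh z-\varphi(z)\cosh\kappa z .$$
On $[0,\infty)$, $\sinh$ is convex and $\tanh$ is concave. Hence $\varphi\ge1$ and $0\le\omega(z)\le\cosh z-1$. Directly from the definitions,
$$\varphi(z)e^{-\kappa z}+\omega(z)=\cosh z-\kappa\sinh z.\tag{6.3}$$

Put $\chi_p=\varphi^p+p\omega-\cosh$ and $\bar p=(1-\kappa^2)^{-1}$. We have $\varphi=1+O(z^2)$ at $0$ and $\varphi\asymp e^{(1-\kappa)|z|}$ at infinity. So there are $c,c'>0$ such that, on all of $\mathbb R$,
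$$\chi_1=\varphi\,(1-\cosh\kappa z)\le-c(\cosh z-1),\qquad\chi_{\bar p}\le c'(\cosh z-1).$$
Since $\chi_p$ is convex in $p$, there is $p\in(1,\bar p]$ with
$$\varphi(z)^p+p\,\omega(z)\le\cosh z\qquad(z\in\mathbb R).\tag{6.4}$$

Because $u=G_1f$ and $v=G_1g$, the processes
$$M^u_t=u(X_t)\exp\Big(-t+\int_0^t\tfrac fu(X_s)ds\Big),\qquad M^v_t=v(X_t)\exp\Big(-t+\int_0^t\tfrac gv(X_s)ds\Big)$$
are strictly positive local martingales. The excessive functions $u$ and $v\wedge nu$ belong to $\mathcal F$ and are quasi-continuous. Letting $n\to\infty$, we see that the left limits of $u(X_t)$ and $v(X_t)$ are $u(X_{t-})$ and $v(X_{t-})$; see [FOT, Lemma 2.3.2 and Theorem 4.2.2]. Write
$$z_t=\psi(X_t)-\psi(X_{t-}),\qquad\rho_t=h_0(X_t)/h_0(X_{t-}).$$
Then $M^u$ and $M^v$ jump by the factors $\rho e^{-z}$ and $\rho e^{z}$ respectively.

Let $Q$ be the continuous part of the quadratic variation of $\psi(X)$. It has a version that is a positive continuous AF [CJPS]. For $Z^\gamma=(M^u)^{(1+\gamma)/2}(M^v)^{(1-\gamma)/2}$, Itô's formula gives
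$$\int_0^t\frac{dZ^\gamma}{Z^\gamma_-}=N^\gamma_t-\frac{1-\gamma^2}2Q_t+\sum_{s\le t}\rho_s\big(e^{-\gamma z_s}-\cosh z_s+\gamma\sinh z_s\big),\tag{6.5}$$
where $N^\gamma=\frac{1+\gamma}2\int dM^u/M^u_-+\frac{1-\gamma}2\int dM^v/M^v_-$ is a local martingale.

By the Cauchy–Schwarz inequality, $Z^0$ is a supermartingale. So (6.5) with $\gamma=0$ is a special semimartingale, and $\sum\rho_s(\cosh z_s-1)$ is locally integrable. Hence so is $\sum\rho_s\omega(z_s)$. Let $W$ be the compensator of the latter sum. By the Lévy system formula, $W$ is a positive continuous AF. Define
$$A^0_t=\frac{1-\kappa^2}2Q_t+W_t+\sum_{s\le t}\log\varphi(z_s),\qquad A_t=A_t^0+\frac{1-\kappa}2\int_0^t\frac gv(X_s)\,ds.\tag{6.6}$$
The sum converges because $\sum_{s\le t}z_s^2<\infty$. Since $\varphi$ is even and at least $1$, $A$ has the required form.

For $q>0$ and $Z=Z^\gamma e^{qA^0}$, the product rule turns (6.5) into
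$$\int_0^t\frac{dZ}{Z_-}=N_t^\gamma+\frac{q(1-\kappa^2)-(1-\gamma^2)}2Q_t+qW_t+\sum_{s\le t}\rho_s\big(\varphi(z_s)^qe^{-\gamma z_s}-\cosh z_s+\gamma\sinh z_s\big).$$

Take $(\gamma,q)=(\kappa,1)$. By (6.3), the right side is $N^\kappa+W-\sum\rho\,\omega(z)$, which is a local martingale. This is (i).

Take $(\gamma,q)=(0,p)$. By (6.4) and $p\le\bar p$, the right side is the local martingale $N^0+p(W-\sum\rho\,\omega(z))$ minus an increasing process. So the positive process $Z^0e^{pA^0}$ is a supermartingale. Finally,
$$S_t=Z^0_te^{pA^0_t}\exp\Big(-\int_0^t\Big[\frac{f}{2u}+\frac{1-p(1-\kappa)}2\,\frac gv\Big](X_s)\,ds\Big),$$
and the last factor is decreasing because $p(1-\kappa)\le1$. This is (ii). ∎

Put $S_*=\sup_tS_t$. The maximal inequality $\mathbb P_x(S_*>y)\le h_0(x)/y$ gives
$$\mathbb E_xS_*^{1/p}<\infty.\tag{6.7}$$
For a Borel set $\Lambda\subset[0,\infty)$ define
$$A^\Lambda_t=\int_{(0,t]}1_\Lambda\big(\psi(X_{s-})\vee\psi(X_s)\big)\,dA_s .$$
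This is again of the form (1.1) with $\mu,F\ge0$. Set
$$L=\frac{1+1/\kappa}{p-1},\qquad\Gamma_t(\Lambda,x)=\frac1t\log\mathbb E_x\exp(A_t^\Lambda\wedge Lt).$$
In the next two steps, $x$ is any point outside the exceptional set.

### Step 3. Bounded pieces grow slowly

We claim that for every $k$,
$$\limsup_{t\to\infty}\Gamma_t([0,k),x)\le1/p.\tag{6.8}$$
The measure $dA^{[0,k)}$ is carried by times $s$ with $\psi(X_s)<k$. At such a time $h_0(X_s)=(ve^{-\psi})(X_s)\ge e^{-k}$, and so $e^{pA_s}\le e^{k+s}S_*$. Taking the supremum over such $s\le t$,
$$\exp A_t^{[0,k)}\le1+e^{(k+t)/p}S_*^{1/p}.$$
Now (6.7) gives (6.8).

### Step 4. Every tail grows fast

We claim that for every $k\ge k_0$,
$$\limsup_{n\to\infty,\ n\in\mathbb N}\Gamma_n([k,\infty),x)\ge1.\tag{6.9}$$
Write $A'=A^{[k,\infty)}$ and $R'\phi(x)=\mathbb E_x\int_0^\infty e^{A'_t-t}\phi(X_t)\,dt$. Let $\sigma=\inf\{t\ge0:\psi(X_t)\le k\}$.

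The process avoids $D$ before $\sigma$. Also $A'=A$ on $[0,\sigma]$, since $\psi(X_{s-})\ge k$ for $0<s\le\sigma$. By Lemma 7(i), the process $Y_t=h_\kappa(X_t)e^{A_t-t}$, stopped at $\sigma$, is a local martingale.

From $u\le1\le v$ and $p(1-\kappa)\le1$ we get $h_\kappa^p\le h_0$. Hence
$$Y_t\le S_*^{1/p}e^{-(1-1/p)t}.$$
By (6.7), the stopped process is uniformly integrable, and it tends to $0$ on $\{\sigma=\infty\}$. Thus
$$h_\kappa(x)=\mathbb E_x[e^{A'_\sigma-\sigma}h_\kappa(X_\sigma);\sigma<\infty].$$
On $\{\psi\le k\}$ we have $h_\kappa=ue^{(1-\kappa)\psi}\le e^kG_1f\le e^kR'f$. The strong Markov property now gives
$$h_\kappa\le e^kR'f\quad\text{q.e.}\tag{6.10}$$

The kernel $R'$ is symmetric because $A'$ is even. By (6.2) and (6.10),
$$\int_DR'(u^\kappa)\,dm=\int u^\kappa R'f\,dm=\infty .$$
Since $A'\ge0$, (F3) and (F1) then give
$$R'(u^\kappa)(x)\ge e^{-n_0-1}P_{n_0+1}R'(u^\kappa)(x)\ge e^{-n_0-1}\delta\,P_1(x,B)\int_BR'(u^\kappa)\,dm=\infty.\tag{6.11}$$

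It remains to insert the truncation. We show that, pathwise,
$$e^{A'_t}u(X_t)^\kappa\le e^{A'_t\wedge Lt}+\sum_{j\ge1}e^{-2j}e^{A'_j\wedge Lj}+e^{1+1/\kappa}S_t.\tag{6.12}$$
If $A'_t\le Lt$, the first term suffices. Otherwise put $j=\lceil A'_t/L\rceil\ge t$, and distinguish two cases.

- If $u(X_t)\le e^{-2j/\kappa}$, the $j$th term of the sum suffices, because $A'_t\le A'_j\wedge Lj$.
- If $u(X_t)>e^{-2j/\kappa}$, then $h_0(X_t)\ge e^{-j/\kappa}$, so $e^{pA_t}\le e^{(1+1/\kappa)j}S_t$. Hence $e^{A'_t}\le e^{pA_t}e^{-(p-1)L(j-1)}\le e^{1+1/\kappa}S_t$.

Suppose (6.9) fails. By monotonicity in $t$, we then have $\mathbb E_xe^{A'_t\wedge Lt}=O(e^{\ell t})$ for some $\ell<1$. Together with (6.12) and $\mathbb E_xS_t\le h_0(x)$, this gives $R'(u^\kappa)(x)<\infty$. That contradicts (6.11), so (6.9) holds.

### Step 5. Alternating the two regimes

Fix $1/p<\ell_1<\ell_2<1$ and a probability measure $\pi$ equivalent to $m$. For fixed $n$ and $x$, the quantity $\Gamma_n(\Lambda,x)$ is increasing in $\Lambda$. By bounded convergence, it is continuous along monotone sequences of sets.

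Starting from $k_0$, we choose $k_0<k_1<k_2<\cdots$ inductively. Given $k_{2i}$, (6.9) lets us choose $k_{2i+1}$ so large that
$$\sup_{n>i}\Gamma_n([k_{2i},k_{2i+1}),x)>\ell_2$$
for all $x$ outside a set of $\pi$-measure at most $2^{-i}$. Then (6.8) lets us choose $k_{2i+2}$ so large that
$$\inf_{n>i}\Gamma_n\big([0,k_{2i+1})\cup[k_{2i+2},\infty),x\big)<\ell_1$$
outside a set of $\pi$-measure at most $2^{-i}$.

Let $\Lambda=\bigcup_i[k_{2i},k_{2i+1})$. By monotonicity and the Borel–Cantelli lemma, for a.e. $x$,
$$\liminf_n\Gamma_n(\Lambda,x)\le\ell_1<\ell_2\le\limsup_n\Gamma_n(\Lambda,x).$$
If $A^\Lambda_t/t$ satisfied an LDP under $\mathbb P_x$, then Varadhan's lemma for the bounded continuous function $a\mapsto a^+\wedge L$ would force $\Gamma_t(\Lambda,x)$ to converge. (For bounded functions, that lemma does not require compact level sets.) So $A^\Lambda$ is the required functional. For a diffusion, (6.6) has no jumps. ∎

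## 7. Manifolds and graphs: proof of Theorem 2

Both processes are irreducible and satisfy (AC). Brownian motion on a complete manifold is conservative under either a lower Ricci bound or subexponential volume growth [Gr]. Write $|x|=d(o,x)$.

**1 implies 2.** We verify (S) by an Agmon estimate. Let $u=G_1f$, where $f\ge0$ is continuous, compactly supported and nonzero. Put $\phi=e^{\varepsilon(|x|\wedge n)}$.

The quantity $\mathcal E(u,\phi^2u)$ is at least $-\frac12\int u^2|\nabla\phi|^2dm$ on a manifold. On a graph it is at least $-\sum_{\{x,y\}}u(x)u(y)(\phi(x)-\phi(y))^2$, where the sum is over edges. In both cases it is at least $-\frac12\|\phi u\|_2^2$ for a small $\varepsilon>0$ independent of $n$.

The identity $\mathcal E(u,\phi^2u)+\|\phi u\|_2^2=\langle\phi f,\phi u\rangle$ then gives $\|\phi u\|_2\le2\|\phi f\|_2$. Letting $n\to\infty$, we get $e^{\varepsilon|x|}u\in L^2$. For $0<\beta\le1$, Hölder's inequality and subexponential growth give
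$$\int u^\beta dm\le\|e^{\varepsilon|x|}u\|_2^\beta\Big(\int e^{-2\varepsilon\beta|x|/(2-\beta)}dm\Big)^{1-\beta/2}<\infty .$$
Since $u$ is bounded, (S) holds, and Theorem 1(a) applies.

**2 implies 3** is immediate.

**3 implies 1.** We use the following observation.

$(*)$ *If $w=G_1\phi$ is finite a.e. and nonzero, and $0\le\phi\le cw$, then $\log w$ is Lipschitz.*

On a graph with generator $\mathcal L$, the inequality $\mathcal Lw\le w$ gives $w(y)\le(1+\deg x)w(x)$ for neighbours $x,y$. On a manifold, the Li–Yau gradient and Gaussian estimates [LY] give $|\nabla_xp_t(x,y)|\le ct^{-1/2}p_{ct}(x,y)$ for $t\le1$. Apply this to $w=e^{-1}P_1w+\int_0^1e^{-t}P_t\phi\,dt$, and use $P_tw\le e^tw$. The result is $|\nabla w|\le cw$, which proves $(*)$.

Suppose 1 fails. Since $u_0$ is bounded below on $B$, $(*)$ gives $u_0\ge c'e^{-c|x|}$. If $u_0$ belonged to every $L^\beta$, the volume growth would be subexponential. So (S) fails and Section 6 applies. By $(*)$, $\log u$ and $\log v$ are Lipschitz.

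*Manifolds.* Here $W=0$ and $Q_t=\int_0^t|\nabla\psi|^2(X_s)ds$. So $A^\Lambda_t=\int_0^tV(X_s)ds$, where
$$V=1_\Lambda(\psi)\Big(\frac{1-\kappa^2}2|\nabla\psi|^2+\frac{1-\kappa}2\,\frac gv\Big)$$
is bounded. Hence 3 fails.

*Graphs.* We must replace the jump part of $A$ by a potential. Take $B=D=\{o\}$ and write $h=h_\kappa$. The Feynman–Kac semigroup of the functional $A$ in (6.6) has a bounded symmetric generator $H$. Its off-diagonal entries lie in $[1,c]$ on edges and vanish elsewhere.

Lemma 7(ii) and the Schur test give $C(p)\le1$. Since $C(0)\le0$, convexity gives $C(1)\le1/p$, that is, $1-H\ge1-1/p$. Therefore $h\in L^2$ by (6.10), while $h\notin L^1$ by (6.2). Lemma 7(i) says that $(1-H)h=c1_{\{o\}}$.

Define the bounded potential
$$V=\lambda-\mathcal Lh/h-1_{\{o\}},$$
with $\lambda>1$ so large that $V\ge0$. Then $(\lambda-\mathcal L-V)h=h(o)1_{\{o\}}$. For both $T=1-H$ and $T=\lambda-\mathcal L-V$, and for finitely supported $\phi$, we have the ground state identity
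$$\langle h\phi,T(h\phi)\rangle=\sum_{\{x,y\}}|T_{xy}|\,h(x)h(y)(\phi(x)-\phi(y))^2+\sum_x\phi(x)^2h(x)\,Th(x).$$
The two right-hand sides are comparable. Hence $\lambda-\mathcal L-V\ge\varepsilon$ for some $\varepsilon\in(0,1)$.

Let $K$ be a finite set. Duhamel's formula gives
$$\mathbb E_xe^{\int_0^t(V1_K)(X_s)ds}=1+\int_0^te^{s(\mathcal L+V1_K)}(V1_K)(x)\,ds=O(e^{(\lambda-\varepsilon)t}).$$
On the other hand, $h=(\lambda-\mathcal L-V1_{K^c})^{-1}f_K$, where $f_K=h(o)1_{\{o\}}+V1_Kh$ has finite support. Since $h\notin L^1$, symmetry gives
$$\int_0^\infty e^{-\lambda t}\,\mathbb E_xe^{\int_0^t(V1_{K^c})(X_s)ds}\,dt=\infty$$
for some $x$, and hence for all $x$ by irreducibility.

These are the analogues of (6.8) and (6.9), with growth rates $\lambda-\varepsilon$ and $\lambda$. Repeat Step 5 with $|x|$ in place of $\psi$ and with $L=\|V\|_\infty$. This produces a set $\Lambda$ for which the bounded potential $V(x)1_\Lambda(|x|)$ satisfies no LDP. Hence 3 fails. ∎

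In both cases, the final potential has $L^2$ growth rate at most the smaller of the two rates, while its Feynman–Kac mass grows strictly faster along a subsequence. This is the $L^p$-dependence mentioned after Theorem 2.
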